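\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\serv}{\mathrm{Serv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Local Search for Euclidean Facility Location,\\ One Exchange at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much structure is needed to explain why local search works for facility location in the plane? Cohen-Addad and Mathieu proved that swaps of size $O(1/\eps^3)$ give an approximation scheme. Their proof and its successors cut the local and global optima into many small regions. We give a short, self-contained proof that uses one square and an induction, and needs only swaps of size $O(1/\eps^2)$. The same exchange argument handles bicriteria $k$-median, also with swaps of size $O(1/\eps^2)$.
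\end{abstract}

\noindent\textbf{Keywords:} Local Search, PTAS, Facility Location, $k$-Median, Separators

\section{Introduction}

\textbf{Local search.}
To show that a locally optimal solution $L$ is nearly as good as a global optimum $G$, one usually divides $L\cup G$ into regions of constant size with small total boundary. Each region suggests a swap, each swap gives an inequality, and the inequalities are added up. Most of the work lies in constructing the division and in checking that every client is correctly accounted for across the regions. We show that for Euclidean facility location both steps can be omitted.

\textbf{Problems studied.}
The input is a set of $n$ clients in the plane, and facilities may be opened anywhere. The \emph{service cost} of a set of facilities is the sum of the distances from the clients to that set. In uniform \emph{facility location} we minimize the service cost plus a price $f$ per facility. In \emph{$k$-median} we minimize the service cost with at most $k$ facilities.

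\textbf{Algorithms.}
We analyze the algorithm of Cohen-Addad and Mathieu~\cite{CM}. A step opens or closes up to $s$ facilities in total, and is taken only if it saves a $1/n$ fraction of the cost. A guarantee for one value of $s$ holds for all larger values.

\textbf{Results.}
We prove both clustering theorems of~\cite{CM}, for worst-case inputs and without relying on any outside result.
\begin{enumerate}
\item For facility location, local search with $s=O(1/\eps^2)$ returns a $(1+O(\eps))$-approximation (Theorem~\ref{thm:FL}). With $s=O(1/\eps^3)$ this is the main theorem of~\cite{CM}. Its new proof is the purpose of this paper.
\item For $k$-median, local search with $s=O(1/\eps^2)$ and $(1+\eps)k$ facilities comes within a factor $1+O(\eps)$ of the best solution with $k$ facilities (Theorem~\ref{thm:kmed}). The swaps in~\cite{CM} have size $O(1/\eps^9)$.
\end{enumerate}
The warm-up results of~\cite{CM}, on TSP and Steiner tree with random inputs, have a separate proof that we do not revisit.

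The idea is to perform the swap in \emph{both} solutions. We find one square in which $L$ and $G$ differ in $\Theta(1/\eps^2)$ points, open $O(1/\eps)$ facilities along its boundary, and let $L$ and $G$ trade what they have inside. The total service cost of the two solutions does not increase. The modified $L$ is a neighbor of $L$, so it has gained almost nothing. Hence the modified $G$ has lost almost nothing. It is also closer to $L$ than $G$ was, and induction finishes the proof.

\textbf{Related work.}
\textbf{Facility Location and $k$-Median.}
The proof in~\cite{CM} adapts the randomized dissection of Kolliopoulos and Rao~\cite{KR} and bounds the expected cost of sending clients to portals. We keep its idea of opening extra facilities on a boundary.

The closest work, and the simplest Euclidean analysis we know, is by Bandyapadhyay and Varadarajan~\cite{BV}. It is written for squared distances but applies equally to distances. In the plane it needs swaps of size $O(1/\eps^2)$ for facility location, so our bound on $s$ is not new for that problem, and $O(1/\eps^4)$ for the bicriteria problem. Starting from the separator theorem of Bhattiprolu and Har-Peled~\cite{BH}, they partition $L\cup G$ in rounds, follow the separator points of each round through the later rounds, reassign three types of clients for each part, and sum over the parts. We need only the separator, which we prove. The other four steps are replaced by Proposition~\ref{prop:exchange} and the induction.

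Cohen-Addad, Klein and Mathieu~\cite{CKM} analyze uniform facility location in minor-free graphs. Their argument is short once one has an $r$-division~\cite{Fred} of a contracted graph, which in turn rests on a graph separator theorem. That paper and the one by Friggstad, Rezapour and Salavatipour~\cite{FRS}, which uses random partitions of doubling metrics, also obtain approximation schemes with exactly $k$ centers. We do not reprove those stronger results.

\textbf{Separators.}
Lemma~\ref{lem:square} is the separator of~\cite{BH}, in the form used in~\cite{BV}, and our proof follows~\cite{BH} with two shortcuts. Pigeonhole replaces a random radius, and the points near the boundary join the separator instead of being shielded by a cone construction. Starting from a smallest square or ball that holds many points is an older idea; see~\cite{SW,Chan,HP}. Divisions that balance two colors appear in~\cite{CM,CDRS,BaH}. For $k$-median we need only a balanced cut in two. We get it from two standard tools: recursive separation, as in Lipton and Tarjan~\cite{LT}, and the splitting of a two-colored necklace~\cite{GW}.

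\textbf{Other related work.}
The use of separators to analyze local search is due to Mustafa and Ray~\cite{MR} and to Chan and Har-Peled~\cite{CH}. Inequalities in which two solutions trade elements are the basis of discrete convex analysis~\cite{Murota}, where they imply that local optima are global. Proposition~\ref{prop:exchange} is an approximate inequality of that kind.

\textbf{Plan.}
Section~\ref{sec:algo} states the algorithm. Section~\ref{sec:clustering} proves the separator lemma and the exchange inequality, then the theorem on facility location, and finally the one on $k$-median. One lemma, used only for $k$-median, is proved in the appendix.

\section{The Local Search Algorithm}\label{sec:algo}

Let $\mathcal C$ be the nonempty set of clients, and let $n\ge|\mathcal C|$; normally $n=|\mathcal C|$. A \emph{solution} is a finite nonempty set $S\subset\mathbb R^2$. We write $\sd$ for symmetric difference and $\dist(x,S)$ for the Euclidean distance from $x$ to $S$, with $\dist(x,\emptyset)=\infty$. The service cost is $\serv(S)=\sum_{c\in\mathcal C}\dist(c,S)$. Throughout, $0<\eps<1$.

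\begin{algorithm}[h]
\caption{Local Search with swap size $s$}\label{algo:LS}
\begin{algorithmic}[1]
\State $L\gets$ a feasible solution
\While{some feasible $S$ has $|L\sd S|\le s$ and $\cost(S)\le(1-1/n)\cost(L)$}
\State $L\gets S$
\EndWhile
\State \Return $L$
\end{algorithmic}
\end{algorithm}

The two problems differ in feasibility and cost:
\begin{itemize}
\item for Facility Location, every solution is feasible and $\cost(S)=f|S|+\serv(S)$, where $f>0$;
\item for $k$-Median, where $1\le k\le n$, a solution is feasible if $|S|\le(1+\eps)k$, and $\cost(S)=\serv(S)$.
\end{itemize}
The output of Algorithm~\ref{algo:LS} is \emph{$s$-locally optimal}, meaning that it is feasible and
\begin{equation}\label{eq:local}
\cost(S)\ge(1-1/n)\,\cost(L)\qquad\text{for every feasible $S$ with }|L\sd S|\le s .
\end{equation}
Our subject is the approximation ratio. For the running time, see~\cite{CM}.

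\begin{rem}
The stopping rule forces two conventions, both implicit in~\cite{CM}.

First, it cannot detect relative gains below $1/n$, so a term $1/n$ must appear in the guarantee. The ratio is $1+O(\eps)$ when $n\ge1/\eps$. With fewer clients, take $n=\lceil1/\eps\rceil$.

Second, for facility location $L$ must not be flooded with idle facilities. Indeed, any set of $2sn$ points that includes the clients satisfies~\eqref{eq:local}. The count of regions in~\cite{CM} uses $|L|=O(n)$, and we assume only $|L|\le n/\eps$. Even $|L|\le n$ is automatic if idle facilities are closed before each test of the loop, or if the initial solution costs at most $nf$, as $\mathcal C$ does.
\end{rem}

\section{Clustering by Exchanges}\label{sec:clustering}

\textbf{Separators.}
All the geometry we need is in one definition and one lemma.

\begin{defn}
Let $A,B,Z$ be finite sets of points. We say that $Z$ \emph{separates} $A$ from $B$ if
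\[
\dist(x,Z)\le\max\{\dist(x,A),\dist(x,B)\}\qquad\text{for all }x\in\mathbb R^2 .
\]
Equivalently, every closed disk that meets both $A$ and $B$ also meets $Z$.
\end{defn}

\begin{lem}[after~\cite{BH}]\label{lem:square}
Let $t\ge2$ be an integer. Every finite set $P$ of at least $t^2$ points has a partition $P=A\cup B$ such that $t^2\le|A|\le16t^2$ and some set $Z$ of at most $28t$ points separates $A$ from $B$.
\end{lem}

\begin{proof}
Take a smallest closed axis-parallel square containing at least $t^2$ points of $P$. Translate and scale so that it is $[-t,t]^2$. The square $[-3t,3t]^2$ is a union of $16$ squares of side $3t/2<2t$, so it holds at most $16t^2$ points of $P$. It contains the $t$ disjoint rings
\[
R_r=\{p:\ r-1<\|p\|_\infty<r+1\},\qquad r=t+1,\ t+3,\ \dots,\ 3t-1,
\]
so we can fix $r$ with $|P\cap R_r|\le16t$. Let $Q=[-r,r]^2$, $A=P\cap Q$ and $B=P\setminus Q$. Let $Z$ consist of $P\cap R_r$ and of $4r\le12t$ points placed at intervals of $2$ along the boundary $\partial Q$. The sizes are as claimed.

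Let $x$ be any point. Let $p$ be any point of $B$ if $x\in Q$, and any point of $A$ otherwise. It suffices to show that $\dist(x,Z)\le\dist(x,p)$. This is clear if $p\in Z$. If not, then $p\notin R_r$, and the segment $xp$ meets $\partial Q$ at a point $y$ with $\dist(y,Z)\le1\le\dist(y,p)$. Hence $\dist(x,Z)\le\dist(x,y)+\dist(y,p)=\dist(x,p)$.
\end{proof}

\textbf{Exchanges.}
The set $L\sd G$ lists the changes that turn a solution $L$ into a solution $G$. We split the list in two and apply each part to $L$ separately.

\begin{prop}[Exchange]\label{prop:exchange}
Let $L$ and $G$ be solutions, let $L\sd G=A\cup B$ be a partition, and let $Z$ separate $A$ from $B$. Then
\[
S_A=(L\sd A)\cup Z\qquad\text{and}\qquad S_B=(L\sd B)\cup Z
\]
are solutions, and
\[
|S_A|+|S_B|\le|L|+|G|+2|Z|,\qquad \serv(S_A)+\serv(S_B)\le\serv(L)+\serv(G).
\]
\end{prop}

\begin{proof}
The sets $L\sd A$ and $L\sd B$ have union $L\cup G$ and intersection $L\cap G$, which gives the first inequality. Now fix a client $c$. By the symmetry between $A$ and $B$, assume that $\dist(c,Z)\le\dist(c,A)$. Then $c$ loses nothing when points of $A$ are closed and $Z$ is opened. Since $L\sd B=G\sd A$, we have
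\[
S_A\supseteq(L\setminus A)\cup Z\qquad\text{and}\qquad S_B\supseteq(G\setminus A)\cup Z .
\]
Thus $\dist(c,S_A)\le\dist(c,L)$ and $\dist(c,S_B)\le\dist(c,G)$; in particular, neither set is empty. Add these two inequalities and sum over the clients.
\end{proof}

Note also that $|L\sd S_A|\le|A|+|Z|$ and $|L\sd S_B|\le|B|+|Z|$.

\subsection{Facility Location}

\begin{thm}\label{thm:FL}
Let $t=\lceil226/\eps\rceil$. For Facility Location, let $\opt$ be an optimal solution and let $L$ be a $17t^2$-locally optimal solution with $|L|\le n/\eps$. Then
\[
(1-\eps-1/n)\,\cost(L)\le\cost(\opt).
\]
\end{thm}

\begin{proof}
Let $\delta=56tf+\cost(L)/n$. We show by induction on $|L\sd G|$ that every solution $G$ satisfies
\begin{equation}\label{eq:claim}
(1-1/n)\,\cost(L)\le\cost(G)+\frac{2\delta}{t^2}\,|L\sd G| .
\end{equation}
If $|L\sd G|<t^2$, this follows from~\eqref{eq:local}. Otherwise apply Lemma~\ref{lem:square} to $P=L\sd G$, and note that $|Z|\le28t\le t^2/2$. By Proposition~\ref{prop:exchange},
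\[
\cost(S_A)+\cost(S_B)\le\cost(L)+\cost(G)+56tf .
\]
Since $|L\sd S_A|\le17t^2$, local optimality gives $\cost(S_A)\ge\cost(L)-\cost(L)/n$. Therefore
\[
\cost(S_B)\le\cost(G)+\delta,\qquad\text{while}\qquad|L\sd S_B|\le|B|+|Z|\le|L\sd G|-t^2/2 .
\]
So~\eqref{eq:claim} holds for $S_B$ by induction, and its right-hand side is no larger for $S_B$ than for $G$. This proves~\eqref{eq:claim}.

Now take $G=\opt$ and $N=|L\sd\opt|$. We have $fN\le\cost(L)+\cost(\opt)\le2\cost(L)$. An optimal solution has no idle facility, so $N\le n/\eps+n\le tn$. The last term of~\eqref{eq:claim} is therefore
\[
\frac{112fN}{t}+\frac{2N}{t^2n}\,\cost(L)\le\frac{226}{t}\,\cost(L)\le\eps\,\cost(L).\qedhere
\]
\end{proof}

This completes the proof of the main theorem.

\subsection{$k$-Median}

Under a cardinality constraint, $S_A$ may be infeasible. We therefore split $L\sd G$ evenly, keep the better of $S_A$ and $S_B$, and repeat. The even split comes from the next lemma, which Appendix~\ref{appx:balanced} derives from Lemma~\ref{lem:square}.

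\begin{lem}[Balanced Separation]\label{lem:balanced}
Let $P$ be a set of $N$ points with weights $w\colon P\to\{-1,+1\}$. There is a partition $P=A\cup B$ in which each part has size at most $\lceil N/2\rceil$ and total weight at most $(w(P)+3)/2$, and some set of at most $864\sqrt N$ points separates $A$ from $B$.
\end{lem}

\begin{lem}[Midpoint]\label{lem:midpoint}
Let $b=866$. For any solutions $L$ and $G$ with $|L\sd G|=N$, there is a solution $M$ with
\[
|L\sd M|\le\frac N2+b\sqrt N,\qquad|M|\le\frac{|L|+|G|}2+b\sqrt N,\qquad\serv(M)\le\frac{\serv(L)+\serv(G)}2 .
\]
\end{lem}

\begin{proof}
If $N=0$, take $M=L$. Otherwise give weight $+1$ to the points of $G\setminus L$ and $-1$ to those of $L\setminus G$, so that $|L\sd X|=|L|+w(X)$ for every $X\subseteq L\sd G$. Partition $L\sd G$ by Lemma~\ref{lem:balanced}. Both $S_A$ and $S_B$ satisfy the first two inequalities. By Proposition~\ref{prop:exchange}, one of them satisfies the third.
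\end{proof}

\begin{thm}\label{thm:kmed}
Let $T=48b/\eps$. For $k$-Median, let $\opt$ be optimal among solutions with at most $k$ facilities, and let $L$ be $4T^2$-locally optimal among solutions with at most $(1+\eps)k$ facilities. Then
\[
(1-\eps^2-1/n)\,\cost(L)\le\cost(\opt).
\]
\end{thm}

\begin{proof}
Let $G_0=\opt$, and let $G_{j+1}$ be the solution that Lemma~\ref{lem:midpoint} gives for $L$ and $G_j$. Put $N_j=|L\sd G_j|$ and $u_j=\sqrt{3k/2^j}$, and let $h\ge0$ be the first index with $u_h\le T$. We check that~\eqref{eq:local} applies to $G_h$.

We have $N_0\le3k$ and $N_{j+1}\le(\sqrt{N_j}+b)^2/2$. Since $4/\sqrt2<3$, induction gives $\sqrt{N_j}\le u_j+3b$. As $3b\le T$, it follows that $N_h\le4T^2$, and that $\sqrt{N_j}\le2u_j$ for $j<h$.

For $j<h$ we thus have $|G_{j+1}|-|L|\le(|G_j|-|L|)/2+2bu_j$. Multiply by $2^{j+1}$, use $2^ju_j=3k/u_j$, and sum:
\[
2^h(|G_h|-|L|)\le k-|L|+12bk\sum_{j<h}\frac1{u_j}\le k-|L|+\frac{48bk}{T}=(1+\eps)k-|L| .
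\]
Here the sum is at most $4/T$, because it is geometric with ratio $\sqrt2$ and its terms are below $1/T$. The right-hand side is nonnegative, so it also bounds $|G_h|-|L|$. Hence $G_h$ is feasible.

By the third inequality of Lemma~\ref{lem:midpoint} and then~\eqref{eq:local},
\[
\cost(L)-\cost(\opt)\le2^h\bigl(\cost(L)-\cost(G_h)\bigr)\le\frac{2^h}{n}\,\cost(L).
\]
Finally, either $h=0$ or $2^h=6k/u_{h-1}^2\le6k/T^2\le\eps^2n$.
\end{proof}

The algorithm of~\cite{CM} allows $(1+3\eps)k$ facilities. To cover it, apply the theorem with $3\eps$ in place of $\eps$.

\medskip
\textbf{Higher Dimensions.}
In any fixed dimension $d\ge2$, both theorems hold with swaps of size $O_d(1/\eps^d)$. Proposition~\ref{prop:exchange} is unchanged. In Lemma~\ref{lem:square}, start from a smallest cube containing at least $t^d$ points. Then $t^d\le|A|\le4^dt^d$, some ring holds at most $4^dt^{d-1}$ points, and a grid of $O_d(t^{d-1})$ points comes within distance $1$ of every point of $\partial Q$. So $|Z|\le c_dt^{d-1}$ for a constant $c_d$. The proof of Theorem~\ref{thm:FL} then applies with $t^d$ in place of $t^2$, with $t=\lceil(8c_d+2)/\eps\rceil$ and $\delta=2c_dt^{d-1}f+\cost(L)/n$, and with swap size $(4^d+1)t^d$.

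For $k$-median, taking $t=\lfloor N^{1/d}/5\rfloor$ in the appendix turns the error terms of Lemma~\ref{lem:midpoint} into $bN^{1-1/d}$, where $b$ depends on $d$. Put $u_j=(3k/2^j)^{1/d}$. From $N_{j+1}\le(N_j^{1/d}+b)^d/2$ we get $N_j^{1/d}\le u_j+O_d(1)$. Since $2^ju_j^{d-1}=3k/u_j$, the sum is again geometric, and $T=O_d(1/\eps)$ suffices.

\begin{thebibliography}{99}
\small

\bibitem{BaH} A.~Backurs and S.~Har-Peled. Submodular clustering in low dimensions. In \emph{SWAT}, 2020. arXiv:2004.05494.

\bibitem{BV} S.~Bandyapadhyay and K.~Varadarajan. On variants of $k$-means clustering. In \emph{SoCG}, 2016. arXiv:1512.02985.

\bibitem{BH} V.~V.~S.~P. Bhattiprolu and S.~Har-Peled. Separating a Voronoi diagram via local search. In \emph{SoCG}, 2016. arXiv:1401.0174.

\bibitem{Chan} T.~M. Chan. Polynomial-time approximation schemes for packing and piercing fat objects. \emph{J. Algorithms}, 46(2), 2003.

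\bibitem{CH} T.~M. Chan and S.~Har-Peled. Approximation algorithms for maximum independent set of pseudo-disks. In \emph{SoCG}, 2009.

\bibitem{CDRS} S.~Chaplick, M.~De, A.~Ravsky, and J.~Spoerhase. Approximation schemes for geometric coverage problems. In \emph{ESA}, 2018. arXiv:1607.06665.

\bibitem{CKM} V.~Cohen-Addad, P.~N. Klein, and C.~Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. \emph{SIAM J. Comput.}, 48(2), 2019. arXiv:1603.09535.

\bibitem{CM} V.~Cohen-Addad and C.~Mathieu. Effectiveness of local search for geometric optimization. In \emph{SoCG}, pages 329--343, 2015. arXiv:1410.0553.

\bibitem{Fred} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.}, 16(6), 1987.

\bibitem{FRS} Z.~Friggstad, M.~Rezapour, and M.~R. Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. In \emph{FOCS}, 2016. arXiv:1603.08976.

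\bibitem{GW} C.~H. Goldberg and D.~B. West. Bisection of circle colorings. \emph{SIAM J. Algebraic Discrete Methods}, 6(1), 1985.

\bibitem{HP} S.~Har-Peled. A simple proof of the existence of a planar separator. arXiv:1105.0103, 2011.

\bibitem{KR} S.~G. Kolliopoulos and S.~Rao. A nearly linear-time approximation scheme for the Euclidean $k$-median problem. \emph{SIAM J. Comput.}, 37(3), 2007.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36(2), 1979.

\bibitem{Murota} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{MR} N.~H. Mustafa and S.~Ray. PTAS for geometric hitting set problems via local search. In \emph{SoCG}, 2009.

\bibitem{SW} W.~D. Smith and N.~C. Wormald. Geometric separator theorems and applications. In \emph{FOCS}, 1998.

\end{thebibliography}

\appendix
\section{Balanced Separation}\label{appx:balanced}

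\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
We first show, by induction on $N$, that $P$ can be ordered so that each prefix is separated from the rest of $P$ by at most $432\sqrt N$ points. If $N\le432^2$, take any order and use $P$ itself as the separator.

Otherwise apply Lemma~\ref{lem:square} with $t=\lfloor\sqrt N/5\rfloor\ge\sqrt N/6$. It gives a partition $P=P_1\cup P_2$ with $N/36\le|P_1|\le16N/25$, and a separator $Z$ with $|Z|\le6\sqrt N$. Both parts have at most $35N/36$ points. Order each by induction, and list $P_1$ before $P_2$. A prefix of $P$ ends within one part $P_i$, and by induction some set $Z'$ separates the two pieces of $P_i$. A disk that meets both the prefix and the rest of $P$ must meet both $P_1$ and $P_2$, or both pieces of $P_i$. So it meets $Z\cup Z'$, and
\[
|Z\cup Z'|\le6\sqrt N+432\sqrt{35N/36}\le\Bigl(6+432\cdot\frac{71}{72}\Bigr)\sqrt N=432\sqrt N .
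\]

Now slide a window of $\lfloor N/2\rfloor$ consecutive points from one end of the order to the other. The first and last windows are disjoint and together miss at most one point, so the average $\mu$ of their weights is within $1/2$ of $w(P)/2$. Each shift changes the weight by at most $2$, so some window $A$ has weight within $1$ of $\mu$. Then $A$ and $B=P\setminus A$ both have weight within $3/2$ of $w(P)/2$, and size at most $\lceil N/2\rceil$. A disk that meets $A$ and $B$ contains a point of the window and a point before or after it. Hence the separators of the two prefixes that delimit the window together separate $A$ from $B$.
\end{proof}

\end{document}
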